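# An Exact Relativistic Harmonic Oscillator from a Raman-Coupled Atom

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show theoretically that an atom in static fields can be an exact relativistic harmonic oscillator. The atom has two Raman-coupled internal states and experiences a magnetic field gradient perpendicular to the Raman recoil. Its Hamiltonian separates exactly into a Dirac particle in a harmonic potential and a free spectator, and its position along the recoil is the sum of their two coordinates. The dispersion is Einstein's at every momentum, with no fitted parameter and no residual non-relativistic kinetic term. No band of a static one-dimensional lattice has this property on any interval. We prove explicit error bounds showing that, as $\hbar\omega/mc^2\to0$, the atom follows the classical relativistic worldline uniformly for Lorentz factors up to $(mc^2/\hbar\omega)^{2-\rho}$, for any $\rho>0$. Estimates for rubidium indicate that velocities of 99.98% of the effective speed of light are accessible, compared with 98% in the optical lattice realization.

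---

A mass on a spring is among the simplest systems whose motion is changed qualitatively by a limiting speed. Its relativistic worldlines were calculated long ago [1,2], and were observed by Fujiwara *et al.* using lithium atoms in the third band of an optical lattice [3]. That experiment reached 98% of an effective speed of light, with a relativistic dispersion obtained by fitting the band. Other atomic analogues of relativistic motion are also approximate. Lattice and Raman realizations of the Dirac equation [4–7] hold only where terms such as the bare kinetic energy can be neglected, and modulated lattices synthesize a dispersion from a truncated set of resonant couplings [8]. In trapped ions the simulated position is a rotating-frame quadrature [9], and the proposed harmonic potential arises perturbatively from a second, far-detuned ion [10].

Here we show that the fit can be replaced by an operator identity, valid at all momenta, while the worldline is still traced out in real space. The field configuration is a two-level, untrapped version of the one Lin *et al.* used to create synthetic magnetic fields [11,12]. We also use the known fact that exchanging position and momentum turns the relativistic oscillator into a non-relativistic problem [13], which has been exploited in optics [14]. The new step is that Raman recoil copies this momentum-space motion exactly onto a perpendicular spatial coordinate. Our results are theoretical, and "exact" refers throughout to the standard Hamiltonian of a non-interacting two-level Raman-coupled atom.

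A lattice band has two intrinsic limitations. First, it ends: with the fitted values of reference [3], the zone edge lies at a Lorentz factor of about 5.4. Second, it is never exactly relativistic. For any one-dimensional potential of period $d$, the Hill discriminant $D(E)$ is entire, equals $2\cos(\kappa d)$ on a band with Bloch wavenumber $\kappa$, and tends to $+\infty$ as $E\to-\infty$ [15]. Suppose that a band equalled $E_*+\sqrt{\hbar^2q^2c^2+m^2c^4}$ on some interval, with $q$ measured from the zone center or edge. On that interval we would have

$$
D(E)=\pm2\cos\left[\frac{d}{\hbar c}\sqrt{(E-E_*)^2-m^2c^4}\right].
$$

Both sides are entire, so they would agree everywhere. But the right side is bounded as $E\to-\infty$, a contradiction.

Consider instead an atom of mass $M$ whose internal states are coupled with amplitude $\Delta$ and momentum transfer $2\hbar k$ along $x$. A field gradient exerts opposite forces $\pm F$ on the two states along $y$. Motion along $z$ separates and is omitted. The spin rotation $e^{ikx\sigma_z}$ removes the spatial phase of the coupling without changing the density, and leaves [12]

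$$
H=\frac{p_x^2+p_y^2}{2M}+\frac{\hbar k}{M}p_x\sigma_z-Fy\,\sigma_z+\Delta\sigma_x \tag{1}
$$

up to a constant. For any positive $k$, $F$ and $\Delta$, define

$$
c=\frac{\hbar k}{M},\qquad m=\frac{\Delta}{c^2},\qquad b=\frac Fc,\qquad \omega=\frac{b}{\sqrt{Mm}}, \tag{2}
$$

and, by analogy with the guiding-center variables of the Landau problem,

$$
X=\frac{p_y}{b},\qquad P=p_x-by,\qquad \xi=x-\frac{p_y}{b}. \tag{3}
$$

Then $[X,P]=[\xi,p_x]=i\hbar$, and both $X$ and $P$ commute with both $\xi$ and $p_x$. The only one of these relations that involves a cancellation is $[\xi,P]=[x,p_x]+[p_y,y]=0$. The change of variables is implemented by the unitary map $\Psi(X,\xi)=\sqrt b\,\tilde\psi(\xi+X,bX)$, where $\tilde\psi(x,p_y)$ is the wavefunction Fourier transformed in $y$. Substitution into equation (1) gives our central result:

$$
H=H_D+\frac{p_x^2}{2M},\qquad H_D=cP\sigma_z+mc^2\sigma_x+\tfrac12m\omega^2X^2 . \tag{4}
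$$

The first term is the Dirac Hamiltonian in a harmonic potential. The second describes a free spectator with coordinate $\xi$, and commutes with the first. Since $x=X+\xi$, the Heisenberg position of the atom is

$$
x(t)=X(t)+\xi+\frac{p_xt}{M}, \tag{5}
$$

where $X(t)$ evolves under $H_D$ alone.

Equations (4) and (5) hold for every state and at all times. The kinetic part of $H_D$ has eigenvalues $\pm\sqrt{P^2c^2+m^2c^4}$ for all real $P$. In particular the negative-energy branch, which the lattice of reference [3] does not model, is present with the correct gap $2mc^2$. If $\langle\xi\rangle=\langle p_x\rangle=0$ initially, then $\langle x(t)\rangle=\langle X(t)\rangle$, and $\dot X=c\sigma_z$ gives the strict speed limit $|d\langle x\rangle/dt|\le c$. The full distribution of $X$ can also be measured with no contribution from the spectator, by time-of-flight imaging along $y$.

The mechanism is that a spin flip reverses the recoil velocity along $x$ and the force along $y$ together. Displacement along $x$ is therefore locked to momentum along $y$, and the kinetic energy $p_y^2/2M$ acts as the spring. No external potential along $x$ is applied.

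The Dirac form is essential, because the square-root kinetic energy cannot itself be embedded in this way. Suppose that an atomic Hamiltonian with arbitrary position-dependent potentials and internal couplings equalled $K(P)+V(X)+H_{\rm sp}$, with $x=X+\xi$ and with $H_{\rm sp}$ and $\xi$ acting only on spectators. Conjugate by $e^{iqx/\hbar}$ and by $e^{-iqx/\hbar}$, add the results, and subtract $2H$. The atomic form gives $q^2/M$. The separated form gives $K(P+q)+K(P-q)-2K(P)$ plus a spectator operator. This second difference must then be independent of $P$ for every $q$, so a smooth $K$ is at most quadratic.

To discuss worldlines we first recall the predictions tested in reference [3]. We now measure energy, momentum, length and time in units of $mc^2$, $mc$, $c/\omega$ and $1/\omega$. Then $[X,P]=i\eta$ and $H_D=X^2/2+P\sigma_z+\sigma_x$, where $\eta=\hbar\omega/mc^2$. The positive-energy, or Salpeter, oscillator and its classical equations of motion are

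$$
H_S=\frac{X^2}{2}+\gamma(P),\quad \gamma(P)=\sqrt{1+P^2};\qquad \dot X_c=\frac{P_c}{\gamma_c},\quad \dot P_c=-X_c, \tag{6}
$$

with $\gamma_c=\gamma(P_c)$. The solutions are the elliptic-integral worldlines of reference [2]. An orbit with maximum Lorentz factor $\gamma_0=\cosh\theta_0$ has amplitude $A=\sqrt{2(\gamma_0-1)}$ and maximum momentum $P_0=\sinh\theta_0=\frac12A\sqrt{A^2+4}$.

We will need bounds on the period $T=4\int_0^{P_0}dP/|X_c|$ and on the proper time per period $\tau=4\int_0^{\theta_0}d\theta/|X_c|$, where $P=\sinh\theta$. Since $\gamma$ is convex in both $P$ and $\theta$, the quantity $X_c^2=2(\gamma_0-\gamma)$ is at least $A^2(1-P/P_0)$ and at least $A^2(1-\theta/\theta_0)$. Also $|X_c|\le A$ and $|\dot X_c|<1$. For $\gamma_0\ge2$, that is $A^2\ge2$, it follows that

$$
4A\le T\le4\sqrt{A^2+4}\le7A,\qquad \frac{4\theta_0}{A}\le\tau\le\frac{8\theta_0}{A}. \tag{7}
$$

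The oscillator is started by releasing the atom from rest in the upper dressed state, displaced along $y$. The eigenvectors of $P\sigma_z+\sigma_x$ with eigenvalues $\pm\gamma$ are

$$
\chi_+=\left(\cos\tfrac\alpha2,\ \sin\tfrac\alpha2\right),\qquad \chi_-=\left(\sin\tfrac\alpha2,\ -\cos\tfrac\alpha2\right),
$$

where $\cos\alpha=P/\gamma$ and $\sin\alpha=1/\gamma$. The initial state is $\chi_+(P)\varphi(0)$. For a single worldline we take $\varphi(0)$ to be a real Gaussian centered at $x=0$ and $y=-P_0$, with $y$ measured in units of $mc/b$. Its density has rms width $\sqrt\zeta$ in both directions, where $\zeta=\eta A$. The corresponding classical orbit starts at $X_c=0$, $P_c=P_0$.

We first show that any positive-energy ensemble, not only this Gaussian, evolves as a Salpeter oscillator. This covers the relativistic dephasing and width oscillations studied in reference [3]. Let $\varphi(0)$ be any normalized Schwartz function, which may depend on the spectator coordinate. Put $\varphi(t)=e^{-iH_St/\eta}\varphi(0)$ and $G=\|H_S\varphi\|$, so that $G\ge1$ is conserved. Then for $\eta\le1$ and $t\ge0$,

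$$
\varepsilon(t)\equiv\left\|e^{-iH_Dt/\eta}\chi_+\varphi(0)-\chi_+\varphi(t)\right\|\le\eta\left(\sqrt G+2Gt\right). \tag{8}
$$

The negative-energy population is at most $\varepsilon^2$.

The derivation uses a first-order corrector of the kind familiar from time-dependent Born–Oppenheimer theory [16]. In the momentum representation $X=i\eta\,\partial_P$ and $\chi_\pm'=\pm a\chi_\mp$, with $a=1/(2\gamma^2)$. Hence for any function $f$,

$$
H_D(\chi_\pm f)=\chi_\pm\left(\frac{X^2}{2}\pm\gamma+\frac{\eta^2a^2}{2}\right)f\pm i\eta\,\chi_\mp\left(aX+\frac{i\eta a'}{2}\right)f. \tag{9}
$$

Take the trial state $\Phi=\chi_+\varphi+i\eta\,\chi_-gX\varphi$ with $g=1/(4\gamma^3)$. It is a Schwartz function at all times, because every derivative of $\gamma$ is bounded. The terms of first order in $\eta$ cancel since $2\gamma g=a$. Using

$$
[H_S,gX]=i\eta g'X^2-\tfrac12\eta^2g''X-i\eta g\gamma',
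$$

we find

$$
(H_D-i\eta\partial_t)\Phi=\eta^2\left(R_0+i\eta R_1X+R_0\gamma^{-1}X^2\right)\varphi. \tag{10}
$$

In the basis $(\chi_+,\chi_-)$ the coefficients are

$$
R_0=\left(\frac{a^2}{2},\ g\gamma'-\frac{a'}{2}\right)=\gamma\,(ag,\,-g')=\frac{(1,\ 6P)}{8\gamma^4},
$$

$$
R_1=\left(ag'+\frac{a'g}{2},\ \frac{a^2g-g''}{2}\right)=\frac{(-16P,\ 13-48P^2)}{32\gamma^7}.
$$

The maximum of $|R_0|$ occurs at $P^2=8/27$ and is below $0.26$. The inequality $\gamma^{14}\ge1+21P^4$ gives $|R_1|\le13/32$. We also have $\|X\varphi\|^2\le2\langle H_S\rangle\le2G$ and $\gamma^{-1}X^2\varphi=2\gamma^{-1}H_S\varphi-2\varphi$. The corrector has norm at most $\eta\sqrt{2G}/4$ at each end of the time interval. Duhamel's formula therefore yields

$$
\varepsilon(t)\le\eta\sqrt G+\eta\int_0^t\left(0.8+0.6\,\eta\sqrt G+0.6\,\|\gamma^{-1}H_S\varphi\|\right)dt'. \tag{11}
$$

The integrand is at most $2G$, which proves equation (8).

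For the released Gaussian we can go further, and bound the distance between the atom itself and the classical worldline. Let $\gamma_0\ge2$, $\zeta\le1$, $\mu=m/M$ and $\Lambda=\exp(11N\sqrt{\theta_0})$, where $N\ge1$ is an integer number of periods. For all $0\le t\le NT$ and all $L>0$,

$$
{\rm Prob}\big(|x-X_c(t)|>L\big)\le\left(\varepsilon_*+\frac{\delta}{L}\right)^2, \tag{12}
$$

where

$$
\varepsilon_*=22N\theta_0\,\zeta\left(1+\Lambda\sqrt{2\zeta}\right),\qquad \delta=\left(2\Lambda\sqrt{\theta_0}+3+4\mu N\right)\sqrt\zeta. \tag{13}
$$

Now fix $N$, $\mu$ and $0<\rho<2$, and let $2\le\gamma_0\le\eta^{\rho-2}$. Then $\zeta\le\sqrt2\,\eta^{\rho/2}$, while $\theta_0\le\ln(2/\eta^2)$, so $\Lambda$ grows more slowly than any power of $1/\eta$. Both $\varepsilon_*$ and $\delta$ thus vanish as $\eta\to0$, uniformly over this entire range of Lorentz factors.

To derive equation (12), consider the deviations $u=\|(X-X_c)\varphi\|$ and $w=\|(P-P_c)\varphi\|$. Under $H_S$ the Heisenberg operators obey the equations of motion (6). Comparing the unit vectors $(P,1)/\gamma$ and $(P_c,1)/\gamma_c$ gives $|P/\gamma-P_c/\gamma_c|\le2|P-P_c|/\gamma_c$. Consequently

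$$
u(t)\le U(t)\equiv u(0)+\int_0^t\frac{2w}{\gamma_c}\,dt',\qquad w(t)\le W(t)\equiv w(0)+\int_0^tu\,dt'.
$$

For any $\lambda>0$, the quantity $Q=\lambda^2U^2+W^2$ then satisfies $\dot Q\le(2\lambda/\gamma_c+1/\lambda)Q$. The integral of $1/\gamma_c$ is the proper time. Choosing $\lambda^2=T/2\tau$ and using equation (7), we obtain

$$
\sqrt{Q(t)}\le e^{N\sqrt{2T\tau}}\sqrt{Q(0)}\le\Lambda\sqrt{Q(0)},\qquad \frac{A}{2\sqrt{\theta_0}}\le\lambda\le A. \tag{14}
$$

In the initial Gaussian, $X$ and $p_x$ each have rms value $\sqrt\zeta/(2A)$. Thus $u(0)^2=\zeta/(4A^2)$ and $w(0)^2=\zeta+\zeta/(4A^2)$, so that $Q(0)\le2\zeta$. Throughout the $N$ periods we therefore have

$$
w\le\Lambda\sqrt{2\zeta},\qquad u\le2\Lambda\sqrt{\theta_0\zeta}.
$$

These estimates sharpen equation (11), because non-adiabatic errors accumulate mainly near the turning points. The conserved energy spread obeys

$$
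\|(H_S-\gamma_0)\varphi\|\le\tfrac{\sqrt3}{2}u(0)^2+w(0)\le2\sqrt\zeta .
$$

Since $\gamma_0\le A^2$, this gives $G\le2A^2$. Next, $\gamma_c\le\gamma+|P-P_c|$ implies $\|\gamma^{-1}\varphi\|\le(1+w)/\gamma_c$, and so

$$
\|\gamma^{-1}H_S\varphi\|\le\frac{A^2(1+w)}{\gamma_c}+2\sqrt\zeta .
$$

Inserting these bounds in equation (11), and using equation (7) and $\theta_0>1.3$, gives

$$
\varepsilon\le\zeta\left[\sqrt2+20N+4.8N\theta_0\left(1+\Lambda\sqrt{2\zeta}\right)\right]\le\varepsilon_* .
$$

It remains to pass from $X$ to $x$. By equation (5), the atomic position is represented by $X+\xi+\mu tp_x$ acting on the state evolved with $H_D$. The spectator term commutes with $H_S$ and $\chi_+$, so its norm can be evaluated in the initial Gaussian:

$$
\|(\xi+\mu tp_x)\varphi\|\le\sqrt\zeta+\frac{(1+\mu t)\sqrt\zeta}{2A}\le(2+4\mu N)\sqrt\zeta .
$$

Moreover $\|(X-X_c)\chi_+\varphi\|\le u+\eta/2$, because $a\le1/2$, and $\eta/2\le\sqrt\zeta$. The rms distance from the worldline in the state $\chi_+\varphi$ is thus at most $\delta$. The true state lies within $\varepsilon_*$ of this one in norm, and Chebyshev's inequality gives equation (12).

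The exponent 2 in the range of Lorentz factors is the largest that can be expected. The Landau–Zener estimate for Klein tunneling [10], evaluated with the force at a turning point, is $e^{-\pi/\zeta}$. It becomes of order one when $\gamma_0\sim\eta^{-2}$. We use this as an estimate and do not prove a converse to equation (12). Beyond this scale equation (4) remains exact, and the atom displays the Klein tunneling of a trapped Dirac particle.

As an illustration, consider $^{87}$Rb with counterpropagating 790 nm Raman beams, for which $c=5.8$ mm/s. A Rabi frequency $2\Delta/h=3.7$ kHz sets $m=M/4$. A detuning gradient $2F/h=0.147$ kHz/µm, within the range used in reference [11], then gives $\omega/2\pi=18.5$ Hz and $\eta=0.010$. Release 1.25 mm from resonance corresponds to $\gamma_0=50$, or a peak velocity of $0.9998c$. The amplitude along $x$ is 0.49 mm and the period is about 0.34 s. The rms width of the spectator after one period is 18 µm, and the estimated tunneling probability per turning point is below $10^{-13}$. The constants in equation (13) are too conservative to certify this particular example, so its adiabaticity rests on the Landau–Zener estimate.

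An experiment would need to approximate equation (1) over the whole orbit. The gas must be dilute or non-interacting, and spin-independent forces in the plane must be cancelled. Other Zeeman levels must stay far from resonance across a detuning range of about $\pm180$ kHz. These requirements are technical: the separation in equation (4) needs no matching between $k$, $F$ and $\Delta$.

The ballistic spreading of the spectator can also be removed without loss of exactness. Returning to physical units, place the atom in a trap rotating at frequency $\Omega$, with trap frequencies $\Omega$ along $y$ and $\sqrt{\Omega^2+\nu^2}$ along $x$, as in reference [17]. Let the Raman beams and the gradient rotate with it, as considered in reference [18]. In the rotating frame and the Landau gauge, equation (1) is changed by the substitution $p_y\to p_y-2M\Omega x$ and the addition of $M\nu^2x^2/2$. In the variables (3),

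$$
p_y-2M\Omega x=(b-2M\Omega)X-2M\Omega\,\xi .
$$

For $0<2M\Omega<b$, the choice $M\nu^2=2\Omega(b-2M\Omega)$ cancels the $X\xi$ cross terms, and

$$
H=cP\sigma_z+mc^2\sigma_x+\frac{b(b-2M\Omega)}{2M}X^2+\frac{p_x^2}{2M}+\Omega b\,\xi^2 . \tag{15}
$$

The spectator is now an independent harmonic oscillator. If it is in its ground state, the atomic density along $x$ at every time is exactly the Dirac density convolved with one fixed Gaussian.

In conclusion, Raman coupling and a perpendicular field gradient turn a non-relativistic atom into an exact Dirac particle in a harmonic potential, whose motion can be imaged directly. The construction removes both the fitted dispersion and the zone-edge limit of the lattice realization. We have proved that the resulting trajectories converge to relativistic oscillator worldlines for Lorentz factors extending nearly to $(mc^2/\hbar\omega)^2$, the scale at which Klein tunneling is expected to end single-particle oscillation.
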